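# Joint spectra and Fredholm theory of multipliers on holomorphic Littlewood–Paley spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Taylor spectrum, the essential Taylor spectrum and, in the Fredholm case, the Koszul homology of every finite tuple of multipliers on a large class of Banach spaces of holomorphic functions on the unit ball of $\mathbb C^n$. The class contains the Bergman–Sobolev and Hardy–Sobolev spaces of every smoothness for $1\le p<\infty$, all Bloch-type spaces, and BMOA. For one multiplier on the disc, this removes the restrictions on the parameters and the symbol in the main theorem of Lindström, Miihkinen and Norrbo.

## 1. Introduction

Let $\mathbb B$ be the unit ball of $\mathbb C^n$, let $\mathcal O=\mathcal O(\mathbb B)$ be its holomorphic functions, and let $R$ be the radial derivative. For a Banach space $X\subset\mathcal O$, let $M(X)$ be its multiplier algebra.

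For $g=(g_1,\dots,g_m)\in M(X)^m$, let $H_k(g,X)$ be the homology of the Koszul complex $X\otimes\Lambda^\bullet\mathbb C^m$, whose differential $\iota$ is contraction with $g$. Thus $H_0(g,X)=X/\sum g_iX$. The Taylor spectrum $\sigma(M_g)$ is the set of $\mu\in\mathbb C^m$ for which some $H_k(g-\mu,X)$ is nonzero. The essential Taylor spectrum $\sigma_e(M_g)$ is the set of $\mu$ for which some $H_k(g-\mu,X)$ is infinite-dimensional. For $m=1$ these are the usual spectra. Put
$$\operatorname{Cl}(g)=\bigcap_{0<r<1}\overline{g(\mathbb B\setminus r\mathbb B)}.$$

### Previous results

*One multiplier.* Cao, He and Zhu [CHZ] proved $\sigma(M_u)=\overline{u(\mathbb B)}$ and $\sigma_e(M_u)=\operatorname{Cl}(u)$ on the Hilbert spaces $H^2_\beta$. Lindström, Miihkinen and Norrbo [LMN] proved the first formula, and the second for $n>1$, under general axioms. On the disc they proved the second formula for spaces with a division property and $M(X)=H^\infty$. Their main theorem adds the following cases:

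- $A^p_{\alpha,\beta}$ with $p>1$, $\alpha>-1$ and $\beta>(2+\alpha)/p$;
- $H^2_\beta$ with $\beta>1/2$;
- $\mathcal B_\alpha$ with $0<\alpha\le1$ and $u$ in the disc algebra.

In all these cases $u$ is continuous on the closed disc. X. Zhu [XZ] recently determined $\sigma_e(M_u)$ on BMOA of the disc.

*Tuples.* Here the spectral problem contains a division problem of corona type. Eschmeier and Putinar [EP] found both joint spectra on the Bergman space. Andersson and Carlsson [AC] treated division and Taylor spectra on $H^p$ and BMOA. Division theorems were proved for certain Besov and Hardy–Sobolev spaces in [OF1, OF2], and for weighted Hardy and Morrey spaces in [CFO].

Costea, Sawyer and Wick [CSW] proved that $\inf|g|>0$ implies $H_0(g,X)=0$ for the Besov–Sobolev spaces $B_p^\sigma$, $1<p<\infty$, $\sigma\ge0$. They also allow infinitely many generators. For $p=2$ and $0\le\sigma\le1/2$ they deduced the corona theorem in $M(X)$, which gives the Taylor spectrum in that range.

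### Results

Write $\delta(z)=1-|z|^2$ and $d\lambda=\delta^{-n-1}dV$, and let $d(z,w)$ be the Bergman distance.

Let $\|\cdot\|_Z$ be a function norm on the nonnegative measurable functions on $\mathbb B$. This means that it is homogeneous, subadditive and monotone, vanishes exactly on null functions, and is finite on indicators of compact sets. We also require the Fatou property: $\phi_k\uparrow\phi$ implies $\|\phi_k\|_Z\uparrow\|\phi\|_Z$.

**Definition.** The norm is *admissible* if the local averaging operator
$$\mathcal A\phi(z)=\int_{d(z,w)<3}\phi(w)\,d\lambda(w)$$
is bounded for it. The associated *Littlewood–Paley space* is
$$X=\{f\in\mathcal O:\ \|\delta^N|(I+R)^Nf|\,\|_Z<\infty\},$$
where $N$ is a large integer. By Lemma 4, $X$ does not depend on $N$.

**Examples.** The identifications below are the standard characterizations by derivatives and area integrals; see [Zh, AB].

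1. The norms $\|\delta^t\phi\|_{L^p(\lambda)}$, with $t\in\mathbb R$ and $1\le p\le\infty$, are admissible by Schur's test. They give all $A^p_{\alpha,\beta}$ with $\alpha>-1$, all $B_p^\sigma$ and all $\mathcal B_\alpha$. The Dirichlet and Drury–Arveson spaces are included.
2. Let $\Gamma(\zeta)=\{z:|1-\langle z,\zeta\rangle|<2\delta(z)\}$. The norms $\|(\int_{\Gamma(\cdot)}(\delta^{-\beta}\phi)^qd\lambda)^{1/q}\|_{L^p(\partial\mathbb B)}$, with $\beta\in\mathbb R$ and $1\le p,q<\infty$, are admissible by Jensen's inequality and change of aperture. They give the holomorphic Triebel–Lizorkin spaces, and $H^p_\beta$ when $q=2$. A Muckenhoupt weight on $\partial\mathbb B$ is also allowed.
3. The Carleson norm of $\phi^2dV/\delta$, raised to the power $1/2$, is admissible and gives BMOA.

**Theorem A.** *Let $m,n\ge1$, let $X$ be a Littlewood–Paley space on $\mathbb B$, and let $g\in M(X)^m$. The following are equivalent:*

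1. *$\liminf_{|z|\to1}|g(z)|>0$;*
2. *all $H_k(g,X)$ are finite-dimensional;*
3. *$g_1X+\dots+g_mX$ has finite codimension in $X$.*

*When they hold, passing to germs gives isomorphisms*
$$H_k(g,X)\cong\bigoplus_{g(a)=0}H_k(g,\mathcal O_a)\qquad(0\le k\le m).\tag{1.1}$$
*For every $g\in M(X)^m$,*
$$\sigma(M_g)=\overline{g(\mathbb B)},\qquad \sigma_e(M_g)=\operatorname{Cl}(g).$$

If $m=n$ and (1) holds, then $g$ is a regular sequence at each of its zeros. So (1.1) says that $H_k=0$ for $k\ge1$ and that $\operatorname{codim}\sum g_iX$ is the number of zeros of $g$, counted with multiplicity.

Theorem A goes beyond the results above in three ways.

- For $m=n=1$ it covers the range $(1+\alpha)/p\le\beta\le(2+\alpha)/p$ for every $p$, the case $p=1$, the spaces $H^p_\beta$ with $p\ne2$, and all multipliers of the Bloch space.
- It solves the division problem on every Littlewood–Paley space: $\inf|g|>0$ implies $\sum g_iX=X$. This extends the finite-generator division theorem of [CSW] to $p=1,\infty$ and to the Hardy–Sobolev and Triebel–Lizorkin spaces of every smoothness. The proof is independent of [CSW].
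- It determines the homology in all degrees, and both joint spectra, throughout this class.

We make no claim about the corona problem in the algebra $M(X)$ itself.

We also settle the essential spectrum under the original axioms of [LMN]. These concern Banach spaces $X,Y\subset\mathcal O(\mathbb D)$ containing the constants:

- **(I)** Both inclusions into $\mathcal O(\mathbb D)$ are continuous.
- **(II)** For some $N\ge1$, $\|f\|_X\asymp|f(0)|+\|R^Nf\|_Y$ for all $f\in\mathcal O(\mathbb D)$.
- **(III)** $H^\infty\subset M(Y)$.
- **(IV)** If $f\in X$, $a\in\mathbb D$ and $f(a)=0$, then $f/(z-a)\in X$.

**Theorem B.** *Under (I)–(IV), $\sigma_e(M_u)=\operatorname{Cl}(u)$ for every $u\in M(X)$.*

We use Hörmander's double complex [Hö], the kernels of [BA, Ch], Peetre's maximal function, and Luecking's randomization method [Lu]. Lemma 8 is a substitute for Wolff's trick. The main new estimate is Proposition 5, which avoids any explicit description of $M(X)$.

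## 2. Pointwise estimates

Forms and gradients are measured in the Bergman metric. Put $[z,w]=|1-\langle z,w\rangle|$ and
$$\Theta(z,w)=\frac{[z,w]^2}{\delta(z)\delta(w)}=\cosh^2d(z,w),\qquad \rho=\tanh d,\qquad e_w(z)=\frac{\delta(w)}{1-\langle z,w\rangle}.$$
We use the following standard facts [Zh]:

- $\frac12\max(\delta(z),\delta(w))\le[z,w]\le2$ and $V\{w:[z,w]\le r\}\lesssim r^{n+1}$.
- If $d(w,w')\lesssim1$, then $\delta(w)\asymp\delta(w')$ and $[z,w]\asymp[z,w']$.
- $|\sum a_jdz_j|^2\asymp\delta(z)\big(\sum|a_j|^2-|\sum a_jz_j|^2\big)$.

A measurable function $\phi:\mathbb B\to[0,\infty)$ has *order* $b\ge0$ if $\phi(w)\lesssim\Theta(z,w)^b\phi(z)$ for all $z,w$. It is *moderate* if it has some order. Equivalently, $\phi(w)\le C\phi(z)$ whenever $d(z,w)\le1$. In that case the order and the implied constant can be taken to depend only on $C$.

Let $z^{(j)}$ be the point of the segment from $0$ to $z$ with $\delta(z^{(j)})=\min(1,2^j\delta(z))$. Let $\ell(z)$ be the first $j\ge0$ with $z^{(j)}=0$. Since $|z-z^{(j)}|\le\delta(z^{(j)})$, we have $\Theta(z,z^{(j)})\lesssim2^j$.

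Let $j(z,w)$ be the least $j\ge0$ with $[z,w]\le2^{j+1}\delta(z)$. For this $j$,
$$j\le\ell(z),\qquad 2^j\asymp\frac{[z,w]}{\delta(z)},\qquad \Theta(z^{(j)},w)\lesssim\frac{[z,w]}{\delta(w)}.\tag{2.1}$$

For $a\ge0$ define
$$I_a\phi(z)=\sum_{j=0}^{\ell(z)}2^{-aj}\phi(z^{(j)}),\qquad J=I_{1/4},\qquad S\phi=(I_0(\phi^2))^{1/2}.$$
The following properties follow directly from the definitions:

- $I_a\phi(z^{(j)})\le2^{aj}I_a\phi(z)$;
- $I_aI_{a'}\phi\lesssim I_a\phi$ if $a<a'$;
- $I_a\phi\lesssim S\phi$ if $a>0$;
- $I_a\phi\lesssim\phi$ if $\phi$ has order $b<a$.

If $d(z,w)\le1$, then $|\ell(z)-\ell(w)|\lesssim1$ and $d(z^{(j)},w^{(j)})\lesssim1$ for all $j$. Hence $I_a$ and $S$ preserve moderateness, with control of the constants.

**Lemma 1.** *If $\phi$ has order $b$, $a\ge0$ and $M\ge b+n+1$, then*
$$\int\Big(\frac{\delta(z)}{[z,w]}\Big)^a|e_w(z)|^M\rho(z,w)^{1-2n}\phi(w)\,d\lambda(w)\lesssim I_a\phi(z).$$

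*Proof.* The region $d(z,w)\le1$ contributes $O(\phi(z))$. Elsewhere $\rho\gtrsim1$. On the remaining part of $\{w:j(z,w)=j\}$, (2.1) gives $\phi(w)\lesssim|e_w(z)|^{-b}\phi(z^{(j)})$. So the integrand with respect to $dV$ is at most a constant times
$$2^{-aj}\phi(z^{(j)})\,(2^j\delta(z))^{-n-1}.$$
This set has volume $O((2^j\delta(z))^{n+1})$. Sum over $j$. ∎

For $f\in\mathcal O$ put $D_kf=\delta^k\sum_{j=0}^k|R^jf|$.

**Lemma 2.** *Let $\phi$ have order $b$, and let $M\ge b+n+1$ be an integer.*

*(a) If $f=\int\beta(w)e_w^M\,d\lambda(w)$ with $|\beta|\lesssim\phi$, then $|\partial f|\lesssim I_{1/2}\phi$ and $D_kf\lesssim I_k\phi$ for every $k\ge0$.*

*(b) If $f\in\mathcal O$ and $D_Nf\lesssim\phi$ for some $N$, then $f$ has such a representation.*

*Proof.* Part (a) follows from Lemma 1 and the bounds
$$D_k(e_w^M)(z)\lesssim\Big(\frac{\delta(z)}{[z,w]}\Big)^k|e_w(z)|^M,\qquad|\partial e_w^M(z)|\lesssim\Big(\frac{\delta(z)}{[z,w]}\Big)^{1/2}|e_w(z)|^M.\tag{2.2}$$

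For (b), take $\beta=C\delta^N(R+M)\cdots(R+M+N-1)f$. The integral converges absolutely. For a suitable $C=C(n,M,N)$ it has the same Taylor coefficients as $f$, because
$$\int|w^\alpha|^2\delta^{M+N-n-1}dV=C'\,\frac{\alpha!}{\Gamma(M+N+|\alpha|)}.\qquad∎$$

**Lemma 3.** *Suppose $F\in C^1(\mathbb B)$, $|\operatorname{grad}F|\lesssim J\phi$, and $J\phi$ has order $b$. Then*
$$|F(z)-F(w)|\lesssim\Theta(z,w)^{b+1}J\phi(z),\qquad |F(z)-F(z^{(j)})|\lesssim2^{j/4}J\phi(z),$$
$$|F(z)-F(w)|\lesssim\Big(\frac{[z,w]}{\delta(z)}\Big)^{1/4}|e_w(z)|^{-b-1}J\phi(z).\tag{2.3}$$

*Proof.* For the first bound, integrate along a geodesic. For the second, apply the first to consecutive points $z^{(i)}$ and use $J\phi(z^{(i)})\le2^{i/4}J\phi(z)$. For (2.3), pass from $z$ to $w$ through $z^{(j)}$ with $j=j(z,w)$, and use (2.1). ∎

## 3. The spaces

Fix an admissible norm. For an arbitrary function $\phi$ on $\mathbb B$ put
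$$\phi^\sharp(z)=\sup_{d(z,w)<1}|\phi(w)|,\qquad\|\phi\|=\|\phi^\sharp\|_Z.$$
The function $\phi^\sharp$ is lower semicontinuous. The norm $\|\cdot\|$ is monotone and has the Fatou property.

Since $\phi^{\sharp\sharp}\lesssim\mathcal A(\phi^\sharp)$, we have $\|\phi^\sharp\|\le C_0\|\phi\|$. Fix an integer $L\ge1$ with $e^{2L}>C_0$, and define
$$\phi^*(z)=\sup_w|\phi(w)|e^{-2Ld(z,w)}.$$
This is at most $\sum_{k\ge1}e^{-2L(k-1)}\phi^{\sharp k}$, where $\sharp k$ denotes the $k$-fold iterate. Therefore
$$\|\phi^*\|\lesssim\|\phi\|.\tag{3.1}$$
Also $\phi^{**}=\phi^*$. Let
$$\mathcal Y=\{\phi:\ \phi=\phi^*,\ \|\phi\|<\infty\}.$$
This is a convex cone of functions of order $L$, with a uniform constant.

Put $\nu(z)=\|\mathbf 1_{\{z\}}\|\in(0,\infty)$. Then
$$|\phi(z)|\nu(z)\le\|\phi\|,\qquad\|\Theta(z,\cdot)^{-L}\|\lesssim\nu(z),\qquad\delta^L\lesssim\nu\lesssim\delta^{-L}.\tag{3.2}$$
The first bound is monotonicity, and the second is (3.1) for $\mathbf 1_{\{z\}}$. Together they give $\nu(w)\lesssim\Theta(z,w)^L\nu(z)$, and hence the third. In particular, $\|\delta^L\|<\infty$.

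**Lemma 4.** *For $N>L$, the space $X$ is independent of $N$, and $\|f\|_X:=\|D_Nf\|$ is an equivalent norm. It is a Banach space, continuously embedded in $\mathcal O$, and it contains all functions holomorphic near $\overline{\mathbb B}$.*

*Proof.* Let $F=(I+R)^Nf$ and $\phi=(\delta^NF)^*$. The sub-mean value inequality, admissibility and (3.1) give
$$\|\phi\|\lesssim\|\delta^N|F|\,\|_Z\lesssim\|D_Nf\|.$$
For $k\le N$, the function $R^kf$ is a linear combination of the functions $(I+R)^{-j}F$, $0\le j\le N$. Moreover, $(I+R)^{-1}F(z)=\int_0^1F(tz)\,dt$. Since $\Theta(z,tz)\le\delta(tz)/\delta(z)$ and $N>L$,
$$|R^kf(z)|\lesssim\sup_{0\le t\le1}\delta(tz)^{-N}\phi(tz)\lesssim\delta(z)^{-N}\phi(z).$$
Thus $D_Nf\lesssim\phi$, and the norms are equivalent.

For any $k>L$, Lemma 2 gives $D_kf\lesssim(D_Nf)^*$. This proves independence of $N$. The remaining assertions follow from (3.2) and the Fatou property. ∎

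As usual, multipliers act boundedly by the closed graph theorem. They are bounded functions because point evaluations are eigenvectors of their adjoints.

## 4. Estimates for multipliers

Fix $g\in M(X)^m$, not identically zero. Constants may now depend on $g$.

Choose an integer $L'>L$ so large that $S\phi$ and $J\phi$ have order $L'-L-1$, uniformly for $\phi\in\mathcal Y$. Set
$$N=2L',\qquad\Delta=\sum_iD_Ng_i,\qquad c(z)=\sup_w\Delta(w)e^{-2L'd(z,w)}.$$
The function $c$ is bounded by Cauchy's estimates. It has order $N/2$, so $c\gtrsim\delta^{N/2}$. Also $\|c\|<\infty$, since $g_i\in X$ and $c\le\Delta^*$. By the definition of $c$,
$$cF\lesssim(\Delta F)^*\quad\text{whenever $F$ has order }L'-L.\tag{4.1}$$

**Proposition 5.**

*(a) $\|c\,S\phi\|\lesssim\|\phi\|$ for every $\phi\ge0$.*

*(b) If $h\in X$ and $\phi=(D_Nh)^*$, then $P=|h|+J\phi$ is moderate and $\|cP\|<\infty$.*

*(c) $\|c\,I_0(Jc\cdot J\phi)\|\lesssim\|\phi\|$ for every $\phi\in\mathcal Y$.*

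*Proof.* We first show that if $\phi\in\mathcal Y$ and $D_Nf\lesssim\phi$, then
$$|f|\Delta\lesssim\sum_iD_N(g_if)+\phi+c\,I_1\phi.\tag{4.2}$$
Leibniz' rule gives
$$|f|D_Ng_i\lesssim D_N(g_if)+\sum_{k=1}^ND_kf\,D_{N-k}g_i.$$
If $k>L$, then $D_kf\lesssim\phi$ by Lemma 2, and $D_{N-k}g_i\lesssim1$. If $1\le k\le L$, then $N-k>L'$. In this case Lemma 2 gives $D_{N-k}g_i\lesssim c$ and $D_kf\lesssim I_1\phi$. This proves (4.2).

**(a)** By (3.1) we may assume $\phi\in\mathcal Y$. Let $(a_i)$ be a maximal $1$-separated set for $d$, and let $M=L+n+1$. With independent random signs $r_i$, put
$$f_r=\sum_{i\le T}r_i\phi(a_i)e_{a_i}^M.$$
The balls of radius $1/2$ about the $a_i$ are disjoint. So (2.2) and Lemma 1 give $D_Nf_r\lesssim I_N\phi\lesssim\phi$, uniformly in $r$ and $T$. Hence $\|g_if_r\|_X\lesssim\|\phi\|$.

Khinchine's inequality gives
$$\mathbb E|f_r|\gtrsim Q_T:=\Big(\sum_{i\le T}\phi(a_i)^2|e_{a_i}|^{2M}\Big)^{1/2}.$$
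Each $z^{(j)}$ is within distance $1$ of some $a_i$, and then $|e_{a_i}(z)|\gtrsim1$. Each $a_i$ arises in this way for boundedly many $j\le\ell(z)$. Thus $Q_\infty\gtrsim S\phi$.

Averaging (4.2) over the signs gives
$$\|(Q_T\Delta-C\phi-Cc\,I_1\phi)_+\|\lesssim\|\phi\|.$$
Let $T\to\infty$. By the Fatou property, $G=\Delta\,S\phi$ satisfies
$$G\le\xi+Cc\,I_1\phi\quad\text{for some $\xi\ge0$ with }\|\xi\|\lesssim\|\phi\|.$$

Splitting off finitely many terms of the sum gives $I_1\phi\le\epsilon S\phi+C_\epsilon\phi$ for every $\epsilon>0$. By (4.1) and the boundedness of $c$,
$$G\le\xi+C_\epsilon'\phi+C'\epsilon\,G^*.$$
Here $G^*$ is finite everywhere, since $G\lesssim\phi(0)\delta^{-L}$. Take $C'\epsilon=1/2$ and apply $*$ to both sides. This gives $G^*\lesssim\xi^*+\phi$. Now (4.1) and (3.1) prove (a).

**(b)** By Lemmas 2 and 3, $P$ has order $L'-L$. By (4.2) and (a), $\|\Delta P\|<\infty$. Apply (4.1).

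**(c)** Put $c^{[k]}(z)=c(z^{(k)})$ if $k\le\ell(z)$, and $c^{[k]}(z)=0$ otherwise. Then
$$I_0(Jc\cdot J\phi)=\sum_{k\ge0}2^{-k/4}B_k,\qquad B_k=I_0(c^{[k]}J\phi).$$
It suffices to prove $\|cB_k\|\lesssim(1+k)\|\phi\|$.

Let $B=\min(B_k,T)$ with $T>0$. Fix $z$ and put $\ell=\ell(z)$. For $0\le t\le\ell$, let $x_t,c_t,y_t$ be the values of $B,c,J\phi$ at $z^{(\ell-t)}$. Set them equal to $0$ for $t<0$. Then
$$0\le x_t-x_{t-1}\le c_{t-k}y_t,\qquad\sum_ty_t^2\lesssim S\phi(z)^2,$$
where the second bound is Young's convolution inequality. In particular, $x_t\le x_{t-k}+Ck\,S\phi(z)$. Therefore
$$\begin{aligned}B(z)^2&\le2\sum_tx_t(x_t-x_{t-1})\\&\le2\sum_tx_{t-k}c_{t-k}y_t+2Ck\,S\phi(z)B(z)\\&\lesssim S(cB)(z)\,S\phi(z)+k\,S\phi(z)B(z).\end{aligned}$$
It follows that $B\le\epsilon S(cB)+C_\epsilon(1+k)S\phi$. Multiply by $c$ and apply (a) to both terms:
$$\|cB\|\le C\epsilon\|cB\|+C_\epsilon'(1+k)\|\phi\|.$$
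Since $\|cB\|\le T\|c\|<\infty$, the first term can be absorbed. Finally let $T\to\infty$. ∎

## 5. Solving the $\bar\partial$-equation

Let $\mathcal P$ be the convex cone of moderate functions $P$ satisfying
$$P(z^{(j)})\lesssim2^{j/4}P(z),\qquad\|cP\|<\infty.$$
It contains the positive constants. By Lemma 3 it contains the functions $P$ of Proposition 5(b).

For $P\in\mathcal P$ and $\phi$ of order $N/2$, put $\Phi_k=P^{1-k/N}\phi^{k/N}$, $0\le k\le N$. Then $\Phi_k(z^{(j)})\lesssim2^{j(1/4+k/2)}\Phi_k(z)$, so
$$I_a\Phi_k\lesssim\Phi_k\qquad\text{if }a>\tfrac14+\tfrac k2.\tag{5.1}$$

Let $\mathcal T$ be the Lie derivative along the rotations $z\mapsto e^{it}z$. It is a derivation and commutes with $\partial$, $\bar\partial$ and conjugation. On $\mathcal O$ it equals $iR$.

We call a smooth form $\omega$

- *regular* if, for some $P\in\mathcal P$ and $\phi\in\mathcal Y$, we have $\delta^k|\mathcal T^k\omega|\lesssim P^{1-k/N}\phi^{k/N}$ for $0\le k\le N$;
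- *summable* if $|\omega|\lesssim\xi$ for some moderate $\xi$ with $\|c\,I_0\xi\|<\infty$.

Both classes are vector spaces. Both contain the compactly supported smooth forms; for summability use Proposition 5(c).

**Lemma 6.**

*(a) If $h\in X$, then $h$, $\bar h$ and $\bar\partial\bar h$ are regular.*

*(b) Regularity is preserved under multiplication by $\psi(g)$, for $\psi\in C^\infty(\mathbb C^m)$, and under wedge product with $\bar\partial\bar g_i$.*

*(c) Every regular holomorphic function belongs to $X$.*

*Proof.* (a) Take $\phi$ and $P$ from Proposition 5(b). Then $|h|\le P$ and $\phi\le P$. For $1\le k\le N$, Lemma 2 and (5.1) give
$$D_kh\lesssim I_k\phi\le I_k\Phi_k\lesssim\Phi_k.$$
Cauchy's estimates on Bergman balls then give $\delta^k|\partial R^kh|\lesssim\Phi_k$ for $0\le k\le N$.

(b) Repeat this argument for $g_i$, with $c$ in place of $\phi$ and with $P$ a large constant. Together with the chain rule, it gives
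$$\delta^j|\mathcal T^j\psi(g)|+\delta^j|\mathcal T^j\bar\partial\bar g_i|\lesssim c^{j/N}\qquad(0\le j\le N).$$
Now use Leibniz' rule and, for $j+k\le N$, the inequality
$$c^{j/N}P^{1-k/N}\phi^{k/N}\le P^{1-(j+k)/N}\big(\phi+(cP)^*\big)^{(j+k)/N}.$$

(c) Since $\delta^N\lesssim c$, for $k\le N$ we have $\delta^N|R^kf|\lesssim(\delta^NP)^{1-k/N}\phi^{k/N}\lesssim cP+\phi$. ∎

**Lemma 7.** *Let $0\le q<n$, and let $\omega$ be a regular, summable, $\bar\partial$-closed $(0,q+1)$-form. Then $\omega=\bar\partial v$ for a regular $(0,q)$-form $v$. If $q\ge1$, then $v$ can also be taken summable.*

*Proof.* We use the weighted Koppelman formula of [BA] with Charpentier's section [Ch]. Put
$$s_j=\bar w_j(1-\langle w,z\rangle)-\bar z_j\delta(w),\qquad s=\sum s_j\,dw_j,\qquad\Omega=\bar\partial\partial\log\frac1{\delta(w)}.$$
For a large integer $M$ let
$$\mathcal K=\sum_{k=0}^{n-1}C_k\,e_w(z)^{M+k}\,\frac{s\wedge(\bar\partial s)^{n-1-k}\wedge\Omega^k}{\big(\sum_js_j(w_j-z_j)\big)^{n-k}},$$
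where $\bar\partial$ acts on both variables. Define $K\omega=\pm\int_w\mathcal K\wedge\omega$. The formula states that, for suitable constants $C_k$ and signs,
$$\omega=\bar\partial K\omega+K\bar\partial\omega\tag{5.2}$$
for all compactly supported smooth $(0,q+1)$-forms. For such forms $K\omega$ is smooth.

To estimate the kernel, put
$$\theta=\partial_w\log\Theta=\frac{s}{\delta(w)(1-\langle w,z\rangle)}.$$
The kernel is unchanged when $s$ is replaced by $\theta$. Direct computation gives $\sum\theta_j(w_j-z_j)=\rho^2/e_w(z)$ and $\bar\partial_w\theta=\Omega$. Also $|\Omega|\asymp1$.

The form $\theta$ is invariant under automorphisms of $\mathbb B$ acting on both variables. So its norms can be computed at $w=0$, where $\theta=-\sum\bar z_jdw_j$. This gives
$$|\theta|\lesssim\rho,\qquad|\bar\partial_z\theta|\lesssim\Theta^{-1/2}.$$
Hence the part $\mathcal K_q$ of degree $q$ in $d\bar z$ satisfies
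$$|\mathcal K_q|\lesssim|e_w(z)|^{M+n}\rho^{1-2n}\Theta^{-q/2}\lesssim\Big(\frac{\delta(z)}{[z,w]}\Big)^{q/2}|e_w(z)|^M\rho^{1-2n}.\tag{5.3}$$

The forms $\mathcal T^k\omega$, $k\le N$, grow at most like a power of $1/\delta$. Take $M$ large compared with this power, with $N$, and with the orders of the majorants $\Phi_k$ and $\xi$.

Apply (5.2) to $\chi_i\omega$, where the $\chi_i$ are radial cutoffs exhausting $\mathbb B$ with $|\bar\partial\chi_i|\lesssim1$. For $z$ in a compact set, the kernel and its $z$-derivatives are $O(\delta(w)^M)$ as $|w|\to1$. Passing to the limit shows that $v=K\omega$ is smooth and $\bar\partial v=\omega$.

The kernel is rotation invariant, so differentiation under the integral gives $\mathcal T^kv=K\mathcal T^k\omega$ for $k\le N$. Since $\delta(z)/\delta(w)=(\delta(z)/[z,w])\,|e_w(z)|^{-1}$, estimate (5.3) and Lemma 1 give
$$\delta^k|\mathcal T^kv|\lesssim I_{k+q/2}\Phi_k,\qquad|v|\lesssim I_{q/2}\xi.$$
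Unless $k=q=0$, (5.1) bounds the first right-hand side by a multiple of $\Phi_k$. If $k=q=0$, use the second bound and the fact that $I_0\xi\in\mathcal P$. So $v$ is regular, with $P$ replaced by $P+I_0\xi$.

If $q\ge1$, then $I_0I_{q/2}\xi\lesssim I_0\xi$, so $v$ is summable. ∎

**Lemma 8.** *Let $h\in X$, $\psi\in C^\infty(\mathbb C^m)$, and*
$$\omega=h\,\psi(g)\,\bar\partial\bar g_{i_1}\wedge\dots\wedge\bar\partial\bar g_{i_q}.$$
*If $q\ge2$, then $\omega$ is summable. If $q=1$, then $\omega-\bar\partial\bar A$ is summable for some $A\in X$.*

*Proof.* Put $\phi=(D_Nh)^*+(ch)^*$, which lies in $\mathcal Y$ by Proposition 5(b). Lemma 2 gives $|\partial h|\lesssim J\phi$ and $|\partial g_i|\lesssim I_{1/2}c\le Jc\lesssim1$.

By Lemma 3, $|h(z)|\le|h(z^{(j)})|+C2^{j/4}J\phi(z)$. Hence
$$|h||\partial g_i|\lesssim I_{1/2}(c|h|)+Jc\cdot J\phi\lesssim J\phi.\tag{5.4}$$
For $q\ge2$ this gives $|\omega|\lesssim Jc\cdot J\phi$, and Proposition 5(c) applies.

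Let $q=1$, $u=g_{i_1}$ and $F=h\psi(g)$. By (5.4), $|\operatorname{grad}F|\lesssim J\phi$. By Lemma 2, write $u=\int\beta(w)e_w^Md\lambda(w)$ with $|\beta|\lesssim c$ and $M$ large. Define
$$A=\int\overline{F(w)}\,\beta(w)\,e_w^M\,d\lambda(w).$$
Since $|F\beta|\lesssim c|h|\le\phi$, Lemma 2 gives $D_NA\lesssim\phi$. Thus $A\in X$.

Let $b$ be an order of $J\phi$. By (2.2), (2.3) and Lemma 1,
$$\begin{aligned}|\bar F\partial u-\partial A|(z)&\lesssim\int|F(z)-F(w)|\,|\partial e_w^M(z)|\,c(w)\,d\lambda(w)\\&\lesssim J\phi(z)\int\Big(\frac{\delta(z)}{[z,w]}\Big)^{1/4}|e_w(z)|^{M-b-1}c(w)\,d\lambda(w)\\&\lesssim J\phi(z)\,Jc(z).\end{aligned}$$
Take conjugates and apply Proposition 5(c). ∎

## 6. The Koszul complex

**Proposition 9.** *If $\liminf_{|z|\to1}|g(z)|>0$, then the Koszul complex of $g$ on $\mathcal O/X$ is exact.*

*Proof.* Let $f\in\mathcal O\otimes\Lambda^k$, and suppose that $h=\iota f$ has coefficients in $X$. We must show that
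$$f\in X\otimes\Lambda^k+\iota(\mathcal O\otimes\Lambda^{k+1}).$$

We work with smooth $(0,q)$-forms with values in $\Lambda^\bullet\mathbb C^m$. The generators $\mathbf e_i$ of $\Lambda^\bullet\mathbb C^m$ anticommute with the $d\bar z_j$. Then $\iota\bar\partial=-\bar\partial\iota$, and $\nabla=\iota-\bar\partial$ is an antiderivation with $\nabla^2=0$. Regularity and summability are understood coefficientwise.

Choose $\epsilon>0$ with $|g|>\epsilon$ outside a compact set. Choose $\psi_i\in C^\infty(\mathbb C^m)$ with $\psi_i(x)=\bar x_i/|x|^2$ for $|x|\ge\epsilon$. Put
$$\gamma=\sum_i\psi_i(g)\mathbf e_i,\qquad U=\sum_{q=0}^n\gamma\wedge(\bar\partial\gamma)^q,\qquad W=1-\nabla U.$$
Outside a compact set we have $\iota\gamma=1$ and $\iota\bar\partial\gamma=0$, so $\nabla U$ telescopes to $1$. Thus $W$ has compact support.

Set
$$\eta=f-\nabla(U\wedge f)=W\wedge f+U\wedge h,$$
and let $\eta_q$ be its component of form degree $q$. Since $\nabla\eta=h$, we have $\bar\partial\eta_q=\iota\eta_{q+1}$. Lemmas 6 and 8 give three facts:

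- every $\eta_q$ is regular;
- $\eta_q$ is summable for $q\ge2$;
- $\eta_1-\bar\partial\bar A$ is summable for some $A$ with coefficients in $X$.

Put $v_n=0$. For $q=n,\dots,1$ we solve successively
$$\bar\partial v_{q-1}=\eta_q+\iota v_q.$$
The right-hand side is closed. This is trivial for $q=n$, and for $0\le q<n$ we have
$$\bar\partial(\eta_q+\iota v_q)=\iota\eta_{q+1}-\iota(\eta_{q+1}+\iota v_{q+1})=0.\tag{6.1}$$
For $q\ge2$ the right-hand side is regular and summable by induction, so Lemma 7 gives a regular, summable $v_{q-1}$. For $q=1$, apply Lemma 7 to $\eta_1+\iota v_1-\bar\partial\bar A$ and add $\bar A$ to the solution. This gives a regular $v_0$.

The function $f'=\eta_0+\iota v_0$ is regular, and it is holomorphic by (6.1). By Lemma 6(c), $f'\in X\otimes\Lambda^k$. With $v=\sum v_q$ we have $f'=\eta+\nabla v$. Hence
$$f-f'=\nabla y,\qquad y=U\wedge f-v.$$

It remains to make $y$ holomorphic. Its component $y_q$ of highest form degree is $\bar\partial$-closed. If $q\ge1$, then $y_q=\bar\partial x$ with $x$ smooth, because the Dolbeault cohomology of the ball vanishes. Replacing $y$ by $y+\nabla x$ lowers the highest form degree and preserves $\nabla y$. After finitely many steps $y$ is a holomorphic $\Lambda^{k+1}$-valued function, and $f-f'=\iota y$. ∎

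## 7. Proofs of the theorems

The identity used in the next lemma is a form of the differentiation formula of [CHZ].

**Lemma 10.** *Let $X$ be any Banach space continuously embedded in $\mathcal O$. Let $g\in M(X)^m$, and suppose that $\sum g_iX$ has finite codimension. Suppose that $g(z_k)\to0$ and that the functionals $\tau_k(f)=t_kR^Nf(z_k)$, with $t_k\in\mathbb C$, are bounded in $X^*$. Then $(\tau_k)$ has a norm-convergent subsequence.*

*Proof.* Write $X=E+\sum g_iX$ with $\dim E<\infty$. Substituting this identity into itself $m(N+1)$ times gives $X=E'+\sum g_i^{N+1}X$ with $\dim E'<\infty$. By the open mapping theorem,
$$\|\tau\|\lesssim\|\tau|_{E'}\|+\sum_i\|\tau\circ M_{g_i}^{N+1}\|\qquad(\tau\in X^*).\tag{7.1}$$

The function $(g_i-g_i(z_k))^{N+1}f$ vanishes to order at least $N+1$ at $z_k$. Hence
$$\tau_k\circ(M_{g_i}-g_i(z_k))^{N+1}=0.$$
Expanding the power gives $\|\tau_k\circ M_{g_i}^{N+1}\|\to0$. Choose a subsequence that converges on $E'$. By (7.1) it is Cauchy in $X^*$. ∎

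**Proof of Theorem A.** Assume (1). Proposition 9 and the long exact homology sequence give $H_k(g,X)\cong H_k(g,\mathcal O)$.

The zero set of $g$ is a compact analytic subset of $\mathbb B$, hence finite. The Koszul homology sheaves are coherent and supported on this set, so their stalks are finite-dimensional. By Cartan's Theorem B, their spaces of global sections are the $H_k(g,\mathcal O)$. This proves (1.1) and (2). Clearly (2) implies (3).

Assume (3), and suppose that $|z_k|\to1$ and $g(z_k)\to0$. Fix $N>L$ and put
$$\tau_k(f)=\nu(z_k)\delta(z_k)^NR^Nf(z_k),\qquad f_k=e_{z_k}^N/\nu(z_k).$$
By (3.2), $\|\tau_k\|\le1$. By (2.2), $D_N(e_w^N)\lesssim\Theta(w,\cdot)^{-N}$, so (3.2) gives $\|f_k\|_X\lesssim1$.

Direct differentiation gives $\tau_k(f_k)\ge|z_k|^{2N}$. For fixed $k$, the function $R^Nf_k$ is bounded, so
$$|\tau_j(f_k)|\le C_k\,\delta(z_j)^{N-L}\to0\qquad(j\to\infty).$$
Therefore $\liminf_j\|\tau_k-\tau_j\|\gtrsim|z_k|^{2N}$, and no subsequence is Cauchy. This contradicts Lemma 10. Hence (3) implies (1).

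Applying the equivalence to $g-\mu$ gives $\sigma_e(M_g)=\operatorname{Cl}(g)$. If $\mu\notin\overline{g(\mathbb B)}$, all homology of $g-\mu$ vanishes by (1.1). If $\mu\in g(\mathbb B)$, then $1\notin\sum(g_i-\mu_i)X$. Since $\overline{g(\mathbb B)}=g(\mathbb B)\cup\operatorname{Cl}(g)$, we obtain $\sigma(M_g)=\overline{g(\mathbb B)}$. ∎

**Proof of Theorem B.** By [LMN, Lemma 4.4], under (I)–(IV) the operator $M_u$ is Fredholm whenever $\liminf_{|z|\to1}|u(z)|>0$.

Conversely, suppose that $M_u$ is Fredholm, $0<|z_k|\to1$ and $u(z_k)\to0$. The functional $f\mapsto R^Nf(z_k)$ is nonzero, because $z\in X$ by (II) and (III). Let $\tau_k$ be this functional normalized to have norm one.

Let $b_k$ be the Blaschke factor vanishing at $z_k$. Define $T_kf$ by
$$R^N(T_kf)=b_kR^Nf,\qquad T_kf(0)=0.$$
By (II), (III) and the closed graph theorem, $\|T_k\|\le C$ on $X$, uniformly in $k$. Since $\tau_j\circ T_k=b_k(z_j)\tau_j$,
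$$C\|\tau_j-\tau_k\|\ge\|(\tau_j-\tau_k)\circ T_k\|=|b_k(z_j)|\to1\qquad(j\to\infty).$$
This contradicts Lemma 10. So $M_u$ is Fredholm exactly when $0\notin\operatorname{Cl}(u)$. Apply this to $u-\mu$. ∎
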